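\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\Vladut}{Vl\u{a}du\c{t}}
\title{Gaps between the genera of curves attaining\\ the Drinfeld--\Vladut\ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
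Let $p$ be a prime and let $\varepsilon>0$. We prove that every interval $[x,x+x^\varepsilon]$ with $x$ large contains the genus $g$ of a curve with at least $(p-1)(g-1)$ points over $\F_{p^2}$. This was known only for certain exponents larger than $1/2$, or under conjectures on prime gaps that go beyond the known consequences of the Riemann hypothesis. The curves are quotients of $X_0(N)$ by large groups of Atkin--Lehner involutions. We choose the generators of the group with almost prescribed numbers of fixed points, in such a way that no other non-trivial element has a fixed point. The choice of the level uses a recent theorem of Hughes on shifted primes. As an application, we reduce to $O(n^\varepsilon)$ the error term in the standard bound for the symmetric tensor rank of multiplication in the extension of $\F_{p^2}$ of degree $n$.
\end{abstract}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$. Drinfeld and \Vladut~\cite{DV} proved that
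\[
N_q(g)\le(\sqrt q-1+o(1))\,g\qquad(g\to\infty).
\]
When $q$ is a square the bound is attained along a sequence of genera. This was shown by Ihara~\cite{Ih}, and for $q=p^2$ also by Tsfasman, \Vladut\ and Zink~\cite{TVZ}, by counting supersingular points on modular and Shimura curves.

Much less is known about the set of genera in which the bound is attained. Answering a question of Serre~\cite{Se}, Elkies, Howe, Kresch, Poonen, Wetherell and Zieve~\cite{EHK} proved that $\liminf N_q(g)/g>0$ for every $q$. For square $q$ they reach all large genera with double covers of modular curves, at the price of a factor slightly larger than two. Csirik, Wetherell and Zieve~\cite{CWZ} asked whether the curves $X_0(N)$ already have all large genera, which would remove this loss for $q=p^2$. They showed that these genera in fact have density zero. If one insists on the optimal constant, one is led to the following question.

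\begin{problem*}
For which $\theta>0$ does every interval $[x,x+x^\theta]$, with $x$ large, contain the genus $g$ of a curve with $(p-1-o(1))g$ points over $\F_{p^2}$?
\end{problem*}

The size of these gaps governs the error terms in the bounds for the bilinear complexity of multiplication in finite fields, and it was studied for this reason by Randriambololona~\cite{Ra} and by Ballet and Zykin~\cite{BZ}. They use the curves $X_0(N)$ where $N$ is a fixed multiple of a varying prime, so that gaps between genera become gaps between primes. The theorem of Baker, Harman and Pintz~\cite{BHP} then gives gaps of size $O(x^{0.525})$, and the Riemann hypothesis would give every $\theta>1/2$. To reach every $\theta>0$ in this way one needs a weak form of Cram\'er's conjecture. General levels lead to the gaps between the values of Dedekind's function $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$. For the analogous question on Euler's function, intervals of length $x^{1/2}(\log x)^{O(1)}$ were recently obtained in~\cite{Tot}.

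We show that the answer to the problem is: for all $\theta>0$.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $p$ be a prime and let $\varepsilon>0$. For every sufficiently large $x$ there are an integer $N$ prime to $p$ and a group $W$ of Atkin--Lehner involutions such that the genus $g$ of $X_0(N)/W$ lies in $[x,x+x^\varepsilon]$. For this genus, $N_{p^2}(g)\ge(p-1)(g-1)$.
\end{theorem*}

The proof does not look for values of $\psi$ in intervals of length $x^\varepsilon$. It uses the ramification term in the Riemann--Hurwitz formula
\[
|W|\,(2g-2)=2g_0(N)-2-\sum_{1\ne w\in W}\#\mathrm{Fix}(w),
\]
where $g_0(N)$ is the genus of $X_0(N)$. This term is a sum of class numbers, and it can be as large as $N^{1/2+o(1)}$. In Section~\ref{sec:psi} we choose $N$ so that $\psi(N)$ has a prescribed size, with an error slightly smaller than its square root. In Section~\ref{sec:ram} we choose $W$ so that the ramification cancels this error up to $x^\varepsilon$.

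There are two difficulties in the second step. The first is that we know only the order of magnitude of a class number. However, the ratio of the class numbers of two orders in the same field is explicit, and we give $N$ so many square factors that these ratios are very finely spaced. The second is that a group with $m$ generators has $2^m-m-1$ further involutions, whose contribution would destroy any adjustment. We arrange by quadratic reciprocity that none of them has a fixed point. The generators can then be chosen one at a time, each correcting the error left by the previous ones.

\begin{corollary*}[Corollary~\ref{cor:rank}]
Let $p\ge7$ be a prime and let $\varepsilon>0$. The symmetric tensor rank of multiplication in the extension of $\F_{p^2}$ of degree $n$ is at most $2\bigl(1+\frac1{p-2}\bigr)n+O_{p,\varepsilon}(n^\varepsilon)$.
\end{corollary*}

Apart from classical results, the proof of the theorem uses one external input, Theorem~12 of the preprint~\cite{Hu} of Hughes, which is stated in Section~\ref{sec:cof}. Its method goes back to the preprint~\cite{OAI} and to work of L\"u, Wang and Wu. It has not been refereed; its author reports a formal verification from standard results. We do not prove the stronger assertion that $N_{p^2}(g)/g$ tends to $p-1$. That question remains open, and Remark~\ref{rmk:two} explains why our curves cannot answer it.

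Throughout, $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer, $d_k$ is the $k$-fold divisor function, and $d=d_2$.

\section{Atkin--Lehner quotients}

\subsection{Fixed points and genus}
Let $N$ be odd. We write $Q\parallel N$ if $Q\mid N$ and $(Q,N/Q)=1$. The Atkin--Lehner involutions $w_Q$, for $Q\parallel N$, form an elementary abelian $2$-group $W(N)$ of automorphisms of $X_0(N)$, with $w_Qw_{Q'}=w_{QQ'/(Q,Q')^2}$. Let $\nu(Q)$ be the number of fixed points of $w_Q$ on $X_0(N)(\C)$. Stabilizers of points are cyclic, hence of order at most two. The genus $g$ of the quotient by a subgroup $W\subset W(N)$ therefore satisfies
\begin{equation}\label{eq:RH}
|W|\,(2g-2)=2g_0(N)-2-\sum_{1\neq w_Q\in W}\nu(Q).
\end{equation}
The formula for $g_0(N)$ in \cite[Prop.~1.43]{Sh} gives
\begin{equation}\label{eq:g0}
g_0(N)-1\le\frac{\psi(N)}{12},\qquad 2g_0(N)-2=\frac{\psi(N)}6+O\bigl(d(N)f\bigr),
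\end{equation}
where $f^2$ is the largest square dividing $N$.

For $D<0$ let $\cl(D)$ be the class number of the quadratic order of discriminant $D$, with $\cl(D)=0$ if $D$ is not a discriminant. The following formula is classical; see~\cite{Kl,FH}. If $Q\parallel N$ and $Q>4$, then
\begin{equation}\label{eq:fix}
\nu(Q)=\bigl(\cl(-4Q)+\cl(-Q)\bigr)\prod_{\ell\mid N/Q}\biggl(1+\leg{-Q}{\ell}\biggr),
\end{equation}
the product being over primes. Thus $w_Q$ has a fixed point if and only if $-Q$ is a square modulo every prime factor of $N/Q$. By Siegel's theorem and the formula for the class number of an order \cite[Thm.~7.24]{Cox}, the first factor in~\eqref{eq:fix} is $Q^{1/2+o(1)}$. The same formula shows that, if $\lambda$ is a prime with $\lambda^{2e}\parallel N/Q$, $e\ge1$, and $-Q$ is a square modulo $\lambda$, then
\begin{equation}\label{eq:cond}
\nu(Q\lambda^{2e})=\nu(Q)\cdot\frac{\lambda^{e-1}(\lambda-1)}{2}.
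\end{equation}

\begin{example}
For $N=7\cdot11^2$ one has $g_0(N)=77$ and $\nu(7)=4$. Equation~\eqref{eq:cond} gives $\nu(N)=20$, while $\nu(11^2)=0$ because $-1$ is not a square modulo $7$. The quotients by $w_7$, by $w_N$ and by $W(N)$ have genus $38$, $34$ and $17$.
\end{example}

\subsection{Supersingular points}
We recall the standard count of rational points, in the form needed here.

\begin{lemma}\label{lem:pts}
Let $p\nmid N$, let $W\subset W(N)$ be a subgroup, and let $g$ be the genus of $X_0(N)/W$. Then $N_{p^2}(g)\ge(p-1)(g-1)$.
\end{lemma}
\begin{proof}
The group $W$ acts on the smooth projective model of $X_0(N)$ over $\Z[1/N]$. The quotient is again smooth \cite[Notes on Chapters 8 and 10]{KM}, so its fibre at $p$ is a geometrically irreducible curve of genus $g$.

Every supersingular elliptic curve $E$ has a model over $\F_{p^2}$ whose Frobenius is $\pm p$. All supersingular points of $X_0(N)$ are therefore rational over $\F_{p^2}$. By the mass formula their number is at least $\sum_E2\psi(N)/|\mathrm{Aut}\,E|=(p-1)\psi(N)/12$. They have at least $(p-1)\psi(N)/(12|W|)$ images in the quotient, and $g-1\le\psi(N)/(12|W|)$ by~\eqref{eq:RH} and~\eqref{eq:g0}.
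\end{proof}

\section{Values of Dedekind's function in short intervals}\label{sec:psi}
In this section $C$ is a fixed even positive integer. Implied constants may depend on all fixed parameters.

\subsection{Shifted primes with a given cofactor}\label{sec:cof}
Let $\Lambda$ be the von Mangoldt function. For $v\ge2$ put $\Lambda_v(n)=\prod_{\ell\le v}\ell/(\ell-1)$ if $n$ has no prime factor $\ell\le v$, and $\Lambda_v(n)=0$ otherwise. Put also $\beta_i(Z)=16^{i-1}(\log Z)^{1/10}$.

\begin{theorem*}[Hughes~\cite{Hu}]
For every $A>0$ there are an integer $K\ge1$ and a number $B>0$ with the following property. Let $Z$ be large. For $1\le i\le K$ let $\mathcal Q_i$ be any set of primes $\pi$ with $\beta_i(Z)<\log\pi<2\beta_i(Z)$, and let $\mathcal A$ be the set of products $\pi_1\cdots\pi_K$ with $\pi_i\in\mathcal Q_i$. Then, uniformly in the sets $\mathcal Q_i$ and in $(\log Z)^B\le v\le\exp((\log Z)^{9/10})$,
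\begin{equation}\label{eq:Hu}
\sum_{n\ge1}\ \biggl|\sum_{\substack{a\in\mathcal A\\ Z<an-1\le2Z}}\bigl(\Lambda(an-1)-\Lambda_v(an-1)\bigr)\biggr|\ll\frac{Z}{(\log Z)^A}.
\end{equation}
\end{theorem*}
In the notation of \cite[Thm.~12]{Hu}, this is the case $c=2$, $\vartheta=1/4$, $\kappa=1/10$, $\nu=1$, $T=\{1,\dots,K_0\}$, with $\xi$ the indicator function of $\bigcup\mathcal Q_i$.

The theorem provides, for almost every $h$, a small $a$ such that $ah-1$ is prime. We need all these multipliers to divide a single small integer.

\begin{lemma}\label{lem:pool}
Fix $A>0$. Let $H$ be large and put $L=\log H$. There is a positive integer $V\le\exp(L^{0.9})$, all of whose prime factors are $\equiv1\pmod C$, with the following property. For all integers $h$ with
\begin{equation}\label{eq:range}
|\log(h/H)|\le L^{0.95},\qquad(h-1,C)=1,
\end{equation}
outside a set $\mathcal E$ with $\sum_{h\in\mathcal E}1/h\le L^{-A}$, there is a divisor $a$ of $V$ such that $ah-1$ is prime.
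\end{lemma}
\begin{proof}
Take $K$ and $B$ from Hughes's theorem for the exponent $A'=2A+12$, and put $v=L^{B+1}$. Let $\mathcal Q_i$ be the set of primes $\pi\equiv1\pmod C$ with $1.2\,\beta_i(H)<\log\pi\le1.8\,\beta_i(H)$. These choices are allowed in~\eqref{eq:Hu} for every $Z=H^{1+o(1)}$. All $a\in\mathcal A$ satisfy $a\equiv1\pmod C$ and $\log a\ll L^{0.1}$. A \emph{random} element of $\mathcal A$ is chosen with probability proportional to $1/a$. As $\sum_{\pi\in\mathcal Q_i}1/\pi\asymp1$, this probability is $\asymp1/a$.

Let $\mathcal N$ be the set of $n$ with $|\log(n/H)|\le2L^{0.95}$ and $(n-1,C)=1$. For $n\in\mathcal N$ let $\rho(n)$ be the probability that $an-1$ is prime. We first show that
\begin{equation}\label{eq:model}
1\ll\E\,\Lambda_v(an-1)\ll\log L\qquad(n\in\mathcal N).
\end{equation}
The upper bound follows from Mertens's theorem. For the lower bound, fix $\pi_2,\dots,\pi_K$ and put $n'=n\pi_2\cdots\pi_K$. The number $\pi_1n'-1$ is congruent to $n-1$ modulo $C$, so it is prime to $Cn'$. Each prime $\ell\le v$ not dividing $Cn'$ is odd, and divides $\pi_1n'-1$ for exactly one reduced class of $\pi_1$ modulo $\ell$. Moreover $v$ is at most a fixed power of $\log\pi_1$. We apply the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem \cite[Lemma~6.3, Thm.~17.1]{IK} to $\pi_1$ in dyadic intervals. They show, uniformly in $n'$, that $\pi_1n'-1$ has no prime factor up to $v$ with probability
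\[
\gg\prod_{\ell\le v,\ \ell\nmid Cn'}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac1{\log v}.
\]
This proves~\eqref{eq:model}.

Let $E(n,Z)$ be the inner sum in~\eqref{eq:Hu}, with $\Lambda$ restricted to primes. The estimate~\eqref{eq:Hu} is unaffected, since proper prime powers contribute at most $Z^{1/2+o(1)}$. For $n\in\mathcal N$ put $E(n)=\sum_Z(n/Z)|E(n,Z)|$, where $Z$ runs over powers of two. Only $O(L)$ values of $Z$ occur, all of size $H^{1+o(1)}$, so $\sum_{n\in\mathcal N}E(n)/n\ll L^{1-A'}$. Call $n$ \emph{irregular} if $E(n)>1/L$. Then
\begin{equation}\label{eq:irr}
\sum_{n\text{ irregular}}\frac1n\ll L^{2-A'}.
\end{equation}
If $Z<an-1\le2Z$, then $n/Z\asymp1/a$ and $\log(an-1)\asymp L$. Hence~\eqref{eq:model} gives
\begin{equation}\label{eq:rho}
\frac1L\ll\rho(n)\ll\frac{\log L}{L}\qquad\text{if $n\in\mathcal N$ is not irregular.}
\end{equation}

Now let $h$ satisfy~\eqref{eq:range}. For $b\in\mathcal A$ we have $bh\in\mathcal N$. Let $\sigma(h)$ be the probability that $bh$ is irregular for random $b$. By~\eqref{eq:irr}, the Cauchy--Schwarz inequality and $\sum_{n\le H^2}d(n)^2/n\ll L^4$,
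\[
\sum_h\frac{\sigma(h)}h\ll\sum_{n\text{ irregular}}\frac{d(n)}n\ll L^{3-A'/2}.
\]
We place in $\mathcal E$ all $h$ with $\sigma(h)>L^{-2}$. The sum of their reciprocals is $\ll L^{5-A'/2}=L^{-A-1}$. For every other $h$, \eqref{eq:rho} implies
\[
\bar\rho:=\E\,\rho(bh)\gg\frac1L,\qquad\E\,\rho(bh)^2\ll\frac{(\log L)^2}{L^2}.
\]

Put $s=\lceil L^{3/4}\rceil$, and choose $a_1,\dots,a_s,b_1,\dots,b_s\in\mathcal A$ independently at random. The number of pairs $(i,j)$ for which $a_ib_jh-1$ is prime has mean $s^2\bar\rho$. The events attached to two pairs are independent unless the pairs share their first or their second index, so the variance is at most $s^2\bar\rho+2s^3\,\E\,\rho(bh)^2$. By Chebyshev's inequality, the probability that there is no such pair is $\ll L/s^2+(\log L)^2/s$, hence at most $1/2$.

Repeat this experiment $\lceil(\log L)^2\rceil$ times independently, and let $V$ be the product of all the elements chosen. Then $\log V\ll L^{0.85}(\log L)^2$, and every product $a_ib_j$ from one experiment divides $V$. The expected sum of $1/h$ over the remaining $h$ for which all experiments fail is $\ll L\,2^{-(\log L)^2}\le L^{-A-1}$. We fix an outcome for which the sum does not exceed its expectation, and add these $h$ to $\mathcal E$.
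\end{proof}

\subsection{Levels of almost prescribed index}
Fix an integer $t\ge3$ and put
\begin{equation}\label{eq:alpha}
\alpha_1=\dots=\alpha_{t-2}=\frac{0.27}{t-2},\qquad\alpha_{t-1}=0.25,\qquad\alpha_t=0.48.
\end{equation}
The sums of subsets of these numbers run from $0$ to $1$ with gaps at most $0.27/(t-2)$.

The next proof uses a device familiar from the study of Euler's function: $\psi(n)/n$ depends only on the set of prime factors of $n$, so a level with repeated prime factors can absorb the multipliers $a$ of Lemma~\ref{lem:pool}.

\begin{proposition}\label{prop:psi}
Let $r_1,\dots,r_t$ be distinct reduced classes modulo $C$. For every sufficiently large real $y$ there is an integer $N_1=V\ell_1\cdots\ell_t$ with
\[
y\le\psi(N_1)\le y+y^{0.491},
\]
where $\ell_j\equiv r_j\pmod C$ is a prime of size $y^{\alpha_j+o(1)}$, and $V=y^{o(1)}$ has only prime factors $\equiv1\pmod C$.
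\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pool} with $A=t$ and $H=y^{\alpha_j}$, and call the resulting integer and exceptional set $V_j$ and $\mathcal E_j$. Put
\[
V_0=V_1\cdots V_t,\qquad M=\psi(V_0^2),\qquad X=y/M,\qquad Y=X^{0.49}.
\]
Note that $\log M\ll(\log y)^{0.9}$. Consider the tuples $(h_1,\dots,h_t)$ of integers with
\begin{equation}\label{eq:tuples}
h_j\equiv r_j+1\pmod C,\qquad X^{\alpha_j}<h_j\le2X^{\alpha_j}\ \ (j<t),\qquad X\le h_1\cdots h_t\le X+Y.
\end{equation}
Then $h_t\asymp X^{0.48}$, and each $h_j$ satisfies~\eqref{eq:range} for $H=y^{\alpha_j}$.

We claim that there are $\gg Y$ such tuples. Fix $h_1,\dots,h_{t-2}$, in one of $\asymp X^{0.27}$ ways, and let $b\asymp X^{0.27}$ be their product. Write $h_{t-1}=Cu+r_{t-1}+1$, where $u$ runs over an interval of length $U\asymp X^{0.25}$. A suitable $h_t$ exists as soon as the fractional part of
\[
f(u)=\frac1C\biggl(r_t+1-\frac{X}{b\,(Cu+r_{t-1}+1)}\biggr)
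\]
lies in $[0,\Delta]$, where $\Delta=Y/(2CbX^{0.25})\asymp X^{-0.03}$. We have $|f'''|\asymp X^{-0.27}$. For $1\le k\le X^{0.035}$, van der Corput's third derivative test \cite[Thm.~5.11]{Ti} gives
\[
\sum_u\exp(2\pi ikf(u))\ll U(kX^{-0.27})^{1/6}+U^{1/2}(kX^{-0.27})^{-1/6}\ll UX^{-0.039}.
\]
By the Erd\H os--Tur\'an inequality, the fractional part lies in $[0,\Delta]$ for $U\Delta+O(UX^{-0.035})\gg X^{0.22}$ values of $u$. The claim follows.

Next we bound the number of tuples with $h_j\in\mathcal E_j$. Given $h_j$, the product of the other entries lies in $[X/h_j,(X+Y)/h_j]$, an interval of length $Y/h_j\gg X^{0.01}$. By Shiu's theorem~\cite{Shiu}, the sum of $d_{t-1}$ over this interval is $\ll(Y/h_j)(\log X)^{t-2}$. Summing over $h_j\in\mathcal E_j$ gives $O(Y(\log X)^{-2})$ tuples.

Hence some tuple~\eqref{eq:tuples} has $h_j\notin\mathcal E_j$ for all $j$. Choose $a_j\mid V_j$ such that $\ell_j=a_jh_j-1$ is prime. These primes have the required sizes and classes; in particular they are distinct and do not divide $V_0$. The integer $V=V_0^2/(a_1\cdots a_t)$ has the same prime factors as $V_0$, so $\psi(V)=M/(a_1\cdots a_t)$. Therefore
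\[
\psi(V\ell_1\cdots\ell_t)=Mh_1\cdots h_t\in[y,\,y+MY],
\]
and $MY=y^{0.49+o(1)}$.
\end{proof}

\section{Atkin--Lehner groups with almost prescribed ramification}\label{sec:ram}
Fix a prime $p$, a number $0<\eta\le1/300$ and an integer $t\ge2+1/\eta$. Let $x$ be a large integer, and from now on put
\[
L=\log x,\qquad P=\exp(L^{0.52}).
\]
All asymptotic notation refers to $x\to\infty$.

\subsection{Construction of the level}

\subsubsection{Auxiliary primes}
Choose a prime $c>p$ with $c\equiv3\pmod4$, and then successively primes $c_0,\dots,c_{t+2}$ with $c_j\equiv1\pmod{4cc_0\cdots c_{j-1}}$. Any two of the primes $c,c_0,\dots,c_{t+2}$ are squares modulo each other. Put $C=4cc_0\cdots c_{t+2}$.

For $0\le j\le t+2$ fix a reduced class $r_j$ modulo $C$ which is $3$ modulo $4$, a non-square modulo $c_j$, and a square modulo $c$ and modulo every $c_i$ with $i\ne j$. A prime in the class $r_j$ is said to have \emph{type $j$}. None of these choices depends on $x$.

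\subsubsection{Primes ordered by quadratic reciprocity}
Let $k$ be the least odd integer larger than $L^{0.49}$, and put $m=\lfloor k/2^{t+1}\rfloor$. The group $W$ will have $m$ generators.

\begin{lemma}\label{lem:tour}
There are distinct primes $\tau_1,\dots,\tau_k>C$ of type $0$, with $\log\tau_i\ll k$, such that for $i\ne j$
\[
\leg{\tau_j}{\tau_i}=-1\quad\Longleftrightarrow\quad j>i.
\]
\end{lemma}
\begin{proof}
The first $2^k$ primes of type $0$ larger than $C$ have size $\exp(O(k))$. They are all $3$ modulo $4$, so of any two of them exactly one is a square modulo the other. This defines a tournament. Every tournament on $2^k$ vertices contains a transitive one on $k$ vertices~\cite{St}: choose a vertex, keep the larger of its two neighbourhoods, and repeat.
\end{proof}

\subsubsection{Square factors}
For a prime $\lambda$ equipped with an exponent $e_\lambda\ge1$, let
\[
\theta_\lambda=\log\frac{\lambda^{e_\lambda-1}(\lambda-1)}2
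\]
be the logarithm of the factor in~\eqref{eq:cond}. We will be able to use only half of the square factors of $N$, and we cannot say in advance which half.

\begin{lemma}\label{lem:sums}
There are finite sets $\mathcal F$ and $\mathcal G$ of primes larger than $C$, of types $t+1$ and $t+2$ respectively, and exponents $e_\lambda\ge1$, such that
\[
\prod_{\lambda\in\mathcal F\cup\mathcal G}\lambda^{2e_\lambda}=x^{2\eta+o(1)}
\]
and the following holds. Let $\mathcal F'\subset\mathcal F$ and $\mathcal G'\subset\mathcal G$ satisfy $|\mathcal F'|\ge|\mathcal F|/2$ and $|\mathcal G'|\ge|\mathcal G|/2$. For every $u\in[0.1\eta L,\,0.4\eta L]$ there is a set $J\subset\mathcal F'\cup\mathcal G'$ with
\[
\Bigl|\sum_{\lambda\in J}\theta_\lambda-u\Bigr|<\frac1P.
\]
\end{lemma}
\begin{proof}
Put $z=L^{0.4}$ and $n=\lceil L^{0.55}\rceil$, and let $\Xi$ be the set of real $\xi$ with $1/(100z)\le|\xi|\le P^3$.

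\emph{Choice of $\mathcal F$.} A standard consequence of the Vinogradov--Korobov zero-free region \cite[Ch.~8]{IK} is the estimate
\[
\sum_{\lambda\le X}\lambda^{is}\log\lambda=\frac{X^{1+is}}{1+is}+O\Bigl(\frac X{(\log X)^2}\Bigr),\qquad|s|\le\exp\bigl((\log X)^{1.4}\bigr),
\]
where $\lambda$ runs over primes. Choose a prime $\lambda$ with $z<\log\lambda\le2z$ at random, with probability proportional to $(\log\lambda)/\lambda$. Since $\log P=z^{1.3}$, partial summation gives $\E\,\lambda^{is}\ll1/(|s|z)+o(1)$, uniformly for $0<|s|\le P^4$. Majorizing by the Fej\'er kernel of a fixed order $D\ge2$, we obtain for $\xi\in\Xi$ and $1\le j\le9$
\[
\Pr\Bigl(\|j\xi\log\lambda\|\le\frac1{2D}\Bigr)\ll\frac1D\sum_{|l|<D}\bigl|\E\,\lambda^{2\pi ilj\xi}\bigr|\ll\frac{\log D}D+o(1).
\]
Now condition $\lambda$ to have type $t+1$. This multiplies probabilities by $O(1)$. Taking $D$ large, we find a constant $0<\delta<1/8$ such that, for every $\xi\in\Xi$, with probability at least $9/10$ one has $\|j\xi\log\lambda\|\ge4\delta$ for all $1\le j\le9$. In that event at most one exponent $e_\lambda\in\{1,\dots,10\}$ gives $\|\xi\theta_\lambda\|<2\delta$. If $e_\lambda$ is chosen uniformly in this set, it follows that
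\[
\Pr\bigl(\|\xi\theta_\lambda\|<2\delta\bigr)\le\frac15\qquad(\xi\in\Xi).
\]

Choose $n$ pairs $(\lambda,e_\lambda)$ independently in this way. The primes are distinct with probability $1-o(1)$. For a given $\xi\in\Xi$, Hoeffding's inequality bounds by $\exp(-n/200)$ the probability that more than $n/4$ pairs have $\|\xi\theta_\lambda\|<2\delta$. The set $\Xi$ has a net of mesh $\delta/(20z)$ with $\exp(O(L^{0.52}))$ points, and $0<\theta_\lambda\le20z$. A union bound over the net therefore yields a set $\mathcal F$ of $n$ primes, with exponents, such that
\begin{equation}\label{eq:spread}
\#\{\lambda\in\mathcal F:\|\xi\theta_\lambda\|<\delta\}\le n/4\qquad\text{for every }\xi\in\Xi.
\end{equation}

\emph{Subset sums of $\mathcal F'$.} Put $\Theta=\frac12\sum_{\lambda\in\mathcal F'}\theta_\lambda$, so that $\Theta\ll L^{0.95}$. We claim that every point of $[\Theta-z,\Theta+z]$ is at distance less than $1/P$ from a subset sum of $\mathcal F'$.

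Let $J$ be a uniformly random subset of $\mathcal F'$, and put $\Sigma=\sum_{\lambda\in J}\theta_\lambda-\Theta$. Then
\[
\Phi(\xi):=\E\exp(2\pi i\xi\Sigma)=\prod_{\lambda\in\mathcal F'}\cos(\pi\xi\theta_\lambda).
\]
The function $T(s)=\max(0,1-P|s|)$ has Fourier transform $\widehat T(\xi)=P\sin^2(\pi\xi/P)/(\pi\xi)^2\ge0$, of integral $1$. For $|s|\le z$,
\[
\E\,T(\Sigma-s)=\int_\R\widehat T(\xi)\,\Phi(\xi)\cos(2\pi\xi s)\,d\xi.
\]
For $|\xi|<1/(100z)$ every factor of $\Phi$ is positive and $\cos(2\pi\xi s)\ge1/2$. For $|\xi|\le1/(100zn)$ we have moreover $\Phi(\xi)\ge1/2$ and $\widehat T(\xi)\gg1/P$. So the range $|\xi|<1/(100z)$ contributes $\gg1/(PL)$. On $\Xi$, \eqref{eq:spread} and $|\mathcal F'|\ge n/2$ give $|\Phi(\xi)|\le\cos(\pi\delta)^{n/4}\le P^{-2}$, so $\Xi$ contributes $O(P^{-2})$. The range $|\xi|>P^3$ also contributes $O(P^{-2})$, because $\widehat T(\xi)\le P/\xi^2$. The integral is thus positive, which proves the claim.

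\emph{Choice of $\mathcal G$.} Let $\mathcal G$ consist of $\lfloor\eta L/z\rfloor$ primes of type $t+2$ between $\exp z$ and $2\exp z$, each with exponent $1$. The product in the statement is then $x^{2\eta+o(1)}$, the set $\mathcal F$ contributing only $\exp(O(L^{0.95}))$. For $\lambda\in\mathcal G$ we have $z-1\le\theta_\lambda\le z$. The partial sums of the $\theta_\lambda$ over $\mathcal G'$ therefore go from $0$ to beyond $0.4\eta L$ in steps of at most $z$. One of them is within $z$ of $u-\Theta\in[0,0.4\eta L]$, and the claim supplies the rest of $J$.
\end{proof}

\subsubsection{The level}
Put
\[
N_0=c\,c_0\cdots c_{t+2}\cdot\tau_1\cdots\tau_k\prod_{\lambda\in\mathcal F\cup\mathcal G}\lambda^{2e_\lambda}.
\]
As $\tau_1\cdots\tau_k=\exp(O(L^{0.98}))$, both $N_0$ and $\psi(N_0)$ are $x^{2\eta+o(1)}$. Apply Proposition~\ref{prop:psi} to the classes $r_1,\dots,r_t$ and to
\[
y=\frac{6\,\bigl(2^m(2x-2)+x^{1/4}\bigr)}{\psi(N_0)}=x^{1-2\eta+o(1)}.
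\]
The resulting integer $N_1=V\ell_1\cdots\ell_t$ is prime to $N_0$, because their prime factors lie in different classes modulo $C$. Our level is
\[
N=N_0N_1=x^{1+o(1)}.
\]
All its prime factors exceed $p$, so it is odd and prime to $p$.

The largest square dividing $N$ is $x^{2\eta+o(1)}$, so the error term in~\eqref{eq:g0} is at most $x^{\eta+o(1)}$. Also $\psi(N_0)y^{0.491}=x^{0.491+1.018\eta+o(1)}\le x^{0.495}$. It follows that
\begin{equation}\label{eq:R}
R:=2g_0(N)-2-2^m(2x-2)\qquad\text{satisfies}\qquad x^{1/5}\le R\le x^{1/2-\eta}.
\end{equation}
In view of~\eqref{eq:RH}, we need a group of order $2^m$ whose involutions have slightly fewer than $R$ fixed points in total.

\subsection{Involutions with a given number of fixed points}
We say that $Q\parallel N$ is \emph{attached to $\tau_i$} if $N/Q$ is the product of $\tau_i$, of some of the primes $c_0,\dots,c_{t+2},\ell_1,\dots,\ell_t$, and of some of the squares $\lambda^{2e_\lambda}$ with $\lambda\in\mathcal F\cup\mathcal G$. Such a $Q$ is divisible by $c$ and by all $\tau_j$ with $j\ne i$, so $Q>4$.

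\begin{proposition}\label{prop:one}
For every $i\in\{1,\dots,k\}$ and every real $Y\in[x^\eta,x^{1/2-\eta}]$ there is a $Q$ attached to $\tau_i$ with
\[
\Bigl(1-\frac2P\Bigr)Y\le\nu(Q)\le Y.
\]
\end{proposition}
\begin{proof}
Let $S\subset\{1,\dots,t\}$. For a subset $U\subset S\cup\{0,t+1,t+2\}$ consider
\[
Q=\frac{N}{\tau_i\,\prod_{j\in S}\ell_j\,\prod_{j\in U}c_j}.
\]
We first check that $-Q$ is a square modulo $c_j$ for every $j\in U$. Indeed $-1$ is a square modulo $c_j$, and the only prime factors of $N$ that are non-squares modulo $c_j$ are those of type $j$. For $j\in S$ the only such prime is $\ell_j$, which does not divide $Q$. For $j=0$ the number of such primes dividing $Q$ is $k-1$, which is even. For $j=t+1$ and $j=t+2$ they occur with even exponents.

Next, by quadratic reciprocity, $c_j$ is a non-square modulo the primes of type $j$ and a square modulo the primes of the other types. Consider the symbols
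\[
\leg{-Q}{\tau_i},\qquad\leg{-Q}{\ell_j}\ \ (j\in S),\qquad\leg{-Q/\lambda^{2e_\lambda}}{\lambda}\ \ (\lambda\in\mathcal F\cup\mathcal G).
\]
Adding $j$ to $U$ reverses those whose lower entry has type $j$ and preserves the others. We can therefore choose $U$ so that the symbols at $\tau_i$ and at all $\ell_j$ with $j\in S$ equal $1$, and so that the symbols at $\lambda$ equal $1$ on subsets $\mathcal F'$ and $\mathcal G'$ containing at least half of $\mathcal F$ and of $\mathcal G$. Denote the resulting $Q$ by $Q_S$. By~\eqref{eq:fix}, $\nu(Q_S)>0$ and
\[
\log\nu(Q_S)=\frac12\log Q_S+o(L)=\frac L2\Bigl(1-(1-2\eta)\sum_{j\in S}\alpha_j\Bigr)+o(L).
\]

As $S$ varies, these numbers run from $\eta L+o(L)$ to $L/2+o(L)$. By~\eqref{eq:alpha} and the choice of $t$, their gaps are at most $0.14\eta L$. Hence there is an $S$ with
\[
0.11\eta L\le\log\bigl(\nu(Q_S)/Y\bigr)\le0.39\eta L.
\]
Apply Lemma~\ref{lem:sums} to the corresponding $\mathcal F',\mathcal G'$ and to $u=\log(\nu(Q_S)/Y)+1/P$. With the set $J$ it provides, put $Q=Q_S/\prod_{\lambda\in J}\lambda^{2e_\lambda}$. This $Q$ is attached to $\tau_i$. Removing a square changes none of the symbols above, so repeated use of~\eqref{eq:cond} gives
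\[
\nu(Q)=\nu(Q_S)\exp\Bigl(-\sum_{\lambda\in J}\theta_\lambda\Bigr)\in\bigl[Y\exp(-2/P),\,Y\bigr].\qedhere
\]
\end{proof}

\subsection{Products without fixed points}
The vector of signs
\begin{equation}\label{eq:signs}
\biggl(\leg{-N/\tau_i}{\tau_i},\leg{\ell_1}{\tau_i},\dots,\leg{\ell_t}{\tau_i}\biggr)
\end{equation}
takes at most $2^{t+1}$ values. We fix a set $\mathcal I\subset\{1,\dots,k\}$ of $m$ indices on which it is constant.

\begin{proposition}\label{prop:free}
For each $i\in\mathcal I$ let $Q_i$ be attached to $\tau_i$, and let $W$ be the group generated by the $w_{Q_i}$. Then $|W|=2^m$, and no product of two or more distinct generators has a fixed point.
\end{proposition}
\begin{proof}
Let $I\subset\mathcal I$ be non-empty and write $\prod_{i\in I}w_{Q_i}=w_Q$. Let $D$ be the product of the prime powers exactly dividing $N$ that occur in an odd number of the integers $N/Q_i$, $i\in I$. Then $Q=D$ if $|I|$ is even, and $Q=N/D$ if $|I|$ is odd. Moreover
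\[
D=b\,f^2\prod_{i\in I}\tau_i,
\]
where $b$ is a product of some of the $c_j$ and $\ell_j$, and $f$ is composed of primes in $\mathcal F\cup\mathcal G$. In particular $Q$ is divisible by some $\tau_i$ in the first case and by $c$ in the second. So $Q\neq1$, and $|W|=2^m$. In both cases $Q>4$: in the second, $Q$ is also divisible by the $\tau_j$ with $j\notin\mathcal I$.

Suppose that $|I|$ is even. Then $c\mid N/Q$, and every prime factor of $Q$ is a square modulo $c$. Since $c\equiv3\pmod4$, the number $-Q$ is a non-square modulo $c$, and $\nu(Q)=0$ by~\eqref{eq:fix}.

Suppose that $|I|\ge3$ is odd. For $i\in I$ the prime $\tau_i$ divides $N/Q$, and
\[
\leg{-Q}{\tau_i}=\leg{-N/\tau_i}{\tau_i}\leg{b}{\tau_i}\prod_{j\in I,\ j\ne i}\leg{\tau_j}{\tau_i}.
\]
The first two factors do not depend on $i$, because~\eqref{eq:signs} is constant on $\mathcal I$ and all $\tau_i$ have the same type. By Lemma~\ref{lem:tour}, the last product is $1$ if $i$ is the largest element of $I$, and $-1$ if $i$ is the second largest. For one of these two indices $-Q$ is a non-square modulo $\tau_i$, and again $\nu(Q)=0$.
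\end{proof}

\subsection{Gaps between genera}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $\varepsilon>0$. For every sufficiently large $x$ there are an odd integer $N$ prime to $p$ and a subgroup $W\subset W(N)$ such that the genus $g$ of $X_0(N)/W$ satisfies
\[
x\le g\le x+x^\varepsilon\qquad\text{and}\qquad N_{p^2}(g)\ge(p-1)(g-1).
\]
\end{theorem}
\begin{proof}
Take $\eta=\min(\varepsilon/2,1/300)$. By Lemma~\ref{lem:pts} it is enough to find $g\in[x,x+x^\eta]$ when $x$ is a large integer. Let $N$ and $R$ be as above, and write $\mathcal I=\{i_1,\dots,i_m\}$.

Put $R_0=R-mx^\eta$, which is positive by~\eqref{eq:R}. For $j=1,\dots,m$ put $Y_j=R_{j-1}+x^\eta$, use Proposition~\ref{prop:one} with $Y=Y_j$ to choose $Q_{i_j}$ attached to $\tau_{i_j}$, and put $R_j=Y_j-\nu(Q_{i_j})$. Then
\begin{equation}\label{eq:rec}
0\le R_j\le\frac2P\,(R_{j-1}+x^\eta).
\end{equation}
The proposition applies at every step. Indeed $x^\eta\le Y_1\le R\le x^{1/2-\eta}$, and $x^\eta\le Y_{j+1}\le2Y_j/P+x^\eta\le x^{1/2-\eta}$ by induction.

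We have $m\log(P/2)\gg L^{0.49+0.52}$, so $(P/2)^m\ge x$. Iterating~\eqref{eq:rec} gives
\[
0\le R_m\le(2/P)^mR_0+4x^\eta/P\le x^\eta.
\]
Summing the identities $\nu(Q_{i_j})=R_{j-1}-R_j+x^\eta$ gives $\sum_j\nu(Q_{i_j})=R-R_m$.

Let $W$ be generated by the $w_{Q_{i_j}}$. By Proposition~\ref{prop:free}, \eqref{eq:RH} and~\eqref{eq:R}, the genus $g$ of $X_0(N)/W$ satisfies
\[
2^m(2g-2)=2g_0(N)-2-(R-R_m)=2^m(2x-2)+R_m.
\]
Hence $x\le g\le x+x^\eta$.
\end{proof}

\begin{remark}\label{rmk:two}
The construction does not reach every genus. The group $W(N)/W$, of order $2^s$ say, acts on $X_0(N)/W$ with stabilizers of order at most two, so the Riemann--Hurwitz formula shows that $2^{s-2}$ divides $g-1$. In our construction $s\ge|\mathcal G|\gg(\log x)^{0.6}$. Curves with far fewer automorphisms would be needed to prove that $N_{p^2}(g)/g$ converges. Note also that the threshold for $x$ in Theorem~\ref{thm:main} is ineffective, since Siegel's theorem and~\eqref{eq:Hu} are.
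\end{remark}

\section{Tensor rank of multiplication in finite fields}
Let $\mu_q^{\mathrm{sym}}(n)$ be the least $r$ for which there are $\F_q$-linear forms $\phi_1,\dots,\phi_r$ on $\F_{q^n}$ and elements $\gamma_1,\dots,\gamma_r\in\F_{q^n}$ with $ab=\sum_i\phi_i(a)\phi_i(b)\gamma_i$ for all $a,b\in\F_{q^n}$. We use the following form of the interpolation method of D.\,V. and G.\,V.~Chudnovsky.

\begin{theorem*}[Randriambololona~\cite{Ra}]
Let $X$ be a curve of genus $g$ over $\F_q$ that has a closed point of degree $n$. If $\#X(\F_q)>5g$ and $\#X(\F_q)\ge2n+g-1$, then $\mu_q^{\mathrm{sym}}(n)\le2n+g-1$.
\end{theorem*}

In~\cite{Ra} this is combined with estimates for prime gaps. That gives the main term below, with error $O(n^{0.525})$.

\begin{corollary}\label{cor:rank}
For every prime $p\ge7$ and every $\varepsilon>0$,
\[
\mu^{\mathrm{sym}}_{p^2}(n)\le2\Bigl(1+\frac1{p-2}\Bigr)n+O_{p,\varepsilon}(n^\varepsilon).
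\]
\end{corollary}
\begin{proof}
Let $n$ be large, and apply Theorem~\ref{thm:main} with $x=1+2n/(p-2)$. We obtain a curve over $\F_{p^2}$ of genus $g=2n/(p-2)+O(n^\varepsilon)$ with at least $(p-1)(g-1)$ rational points. This number is at least $2n+g-1$ because $g\ge x$, and it exceeds $5g$ because $p\ge7$ and $g$ is large. Since $g=O(n)$ (we may assume $\varepsilon\le1$), the Weil bounds provide a closed point of degree $n$. Hence $\mu^{\mathrm{sym}}_{p^2}(n)\le2n+g-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHP} R.~C. Baker, G.~Harman and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001).
\bibitem{BZ} S.~Ballet and A.~Zykin, \emph{Dense families of modular curves, prime numbers and uniform symmetric tensor rank of multiplication in certain finite fields}, arXiv:1706.09139.
\bibitem{Cox} D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.
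\bibitem{CWZ} J.~A. Csirik, J.~L. Wetherell and M.~E. Zieve, \emph{On the genera of $X_0(N)$}, arXiv:math/0006096.
\bibitem{DV} V.~G. Drinfeld and S.~G. \Vladut, \emph{The number of points of an algebraic curve}, Funct. Anal. Appl. 17 (1983).
\bibitem{EHK} N.~D. Elkies, E.~W. Howe, A.~Kresch, B.~Poonen, J.~L. Wetherell and M.~E. Zieve, \emph{Curves of every genus with many points, II: Asymptotically good families}, Duke Math. J. 122 (2004), 399--422.
\bibitem{FH} M.~Furumoto and Y.~Hasegawa, \emph{Hyperelliptic quotients of modular curves $X_0(N)$}, Tokyo J. Math. 22 (1999).
\bibitem{Hu} S.~D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.
\bibitem{Ih} Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo 28 (1981).
\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
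\bibitem{KM} N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.
\bibitem{Kl} P.~G. Kluit, \emph{On the normalizer of $\Gamma_0(N)$}, in Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977.
\bibitem{OAI} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, September 2026, github.com/openai/math.
\bibitem{Ra} H.~Randriambololona, \emph{Gaps between prime numbers and tensor rank of multiplication in finite fields}, arXiv:1801.01055.
\bibitem{Se} J.-P. Serre, \emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris 296 (1983).
\bibitem{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.
\bibitem{Shiu} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. reine angew. Math. 313 (1980).
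\bibitem{St} R.~Stearns, \emph{The voting problem}, Amer. Math. Monthly 66 (1959).
\bibitem{Ti} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second edition, Oxford University Press, 1986.
\bibitem{Tot} \emph{Totient values in short intervals}, preprint, arXiv:2612.48714.
\bibitem{TVZ} M.~A. Tsfasman, S.~G. \Vladut\ and T.~Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. 109 (1982).
\end{thebibliography}
\end{document}
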